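\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conditions}{Conditions}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}

\title{The final degrees of the random $d$-process for arbitrary $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random $d$-process builds a graph on $n$ vertices by adding uniformly random edges while keeping every degree at most $d$. Erd\H{o}s asked for the degree sequence of the final graph. Ruci\'nski and Wormald gave the answer for fixed $d$: with high probability the graph is regular, up to parity. In this paper we answer the question for every $d=d(n)\le n-2$. The final graph is regular up to parity with high probability if and only if $d=o(\log n)$. When $d\sim c\log n$, the degree deficiencies converge to an explicit law built from Kingman's coalescent. When $d/\log n\to\infty$ and $n-d\to\infty$, the graph falls short of $dn/2$ edges by $(1+o(1))\,d/\big(2\log(n(n-d)/d)\big)$, and the rescaled deficiencies are exponentially distributed. The main tool is a representation by independent clocks, together with bounds, uniform in time, on how far these clocks fall behind.
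\end{abstract}

\noindent\textbf{\textit{Index terms---}} Random graph processes, Degree restrictions, Exponential clocks, Coalescent

\section{Introduction}

\subsection{The model}
Take $n$ vertices and an integer $d\ge1$. The $d$-process starts from the empty graph. At each step it adds an edge chosen uniformly among the non-adjacent pairs whose two vertices have degree less than $d$. It stops when no such pair is left.

We will use a continuous-time version. Give the pairs $e$ independent exponential labels $E_e$ of rate $1$. The pair $e$ is \emph{tried} at time $E_e$, and becomes an edge if both its vertices have degree less than $d$ at that moment. Let $G(t)$ be the graph at time $t$.

The \emph{deficiency} of $v$ is $x_v(t)=d-\deg_{G(t)}(v)$. The vertex is \emph{active} if $x_v(t)>0$ and \emph{saturated} otherwise. We write:
\begin{itemize}
\item $\cA(t)$ for the set of active vertices, $u(t)=|\cA(t)|$, and $T_L=\inf\{t:u(t)\le L\}$;
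\item $D(t)=\sum_v x_v(t)$, which always has the parity of $dn$;
\item $H(t)$ for the graph induced on $\cA(t)$, $b_v$ for the degree of $v$ in it, and $a_v=u-1-b_v$.
\end{itemize}
Two active vertices are adjacent exactly when their pair has been tried. Otherwise their pair is \emph{available}, so an active vertex $v$ lies in $a_v$ available pairs. The final graph has $(dn-D(\infty))/2$ edges, and its active vertices form a clique. We say that the process \emph{saturates} if $D(\infty)\le1$.

\subsection{Definition of the clock process}
The following construction replaces the dependent choices of vertices by independent variables. Give each vertex $v$ an independent Poisson process $N_v$ of rate $1$. The construction runs in \emph{clock time} $s$. Each vertex has its own time $\tau_v(s)$, started at $0$, and it \emph{rings} when $N_v(\tau_v(s))$ jumps. At most one vertex is marked at any moment.
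\begin{itemize}
\item While no vertex is marked, $\tau_v$ grows at speed $a_v/u$ for each active $v$. The first vertex to ring becomes marked.
\item While $v$ is marked, $\tau_w$ grows at speed $1$ for each $w$ such that $vw$ is available. When such a $w$ rings, the edge $vw$ is added and the mark is removed.
\end{itemize}
All other own times stand still. Define
\begin{equation}\label{realtime}
t(s)=\int_0^s\frac{2}{u}\,\one\{\text{no vertex is marked}\}\,dr .
\end{equation}
Read as a function of $t(s)$, the graph has the law of $(G(t))_{t\ge0}$. Moreover $\tau_v(s)\le s$, and whenever no vertex is marked,
\begin{equation}\label{defclock}
x_v=d-N_v(\tau_v(s)).
\end{equation}

\begin{proof}
A vertex $v$ becomes marked at rate $a_v/u$ in clock time, hence at rate $a_v/2$ in the time $t$. Its partner is then chosen uniformly among $a_v$ vertices while $t$ stands still. So each available pair is added at rate $\frac12+\frac12=1$. All speeds are at most $1$, and each ring of $v$ gives $v$ exactly one edge.
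\end{proof}

\subsection{Conditions and main theorems}
\begin{Conditions}\label{c1}
The integer $d=d(n)$ satisfies $1\le d\le n-2$, and $n\to\infty$.
\end{Conditions}
These conditions are in force throughout. For $d\ge n-1$ the final graph is complete.

\begin{Theorem}[\textbf{The saturation threshold}]\label{t1}
The probability that the process saturates tends to $1$ if and only if $d/\log n\to0$. It tends to $0$ if and only if $d/\log n\to\infty$.
\end{Theorem}

Let $(K_t)$ be the number of blocks in Kingman's coalescent \cite{King}. This is the chain that starts from infinity and jumps from $j$ to $j-1$ at rate $\binom j2$.

\begin{Theorem}[\textbf{The final degrees at the threshold}]\label{t2}
Suppose that $d/\log n\to c\in(0,\infty)$ and that the parity of $dn$ is fixed. Let $\rho\in(0,1)$ solve $1/\rho-1+\log\rho=1/c$, and let $K=K_{2\log(1/\rho)}$. Let $\xi_1,\xi_2,\dots$ be i.i.d., independent of $K$, with
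\[
\P(\xi_1=0)=\frac{1-\rho}{2},\qquad \P(\xi_1=j)=\frac{1-\rho^2}{2}\,\rho^{j-1}\quad(j\ge1).
\]
Then the multiset of positive final deficiencies converges in law to the multiset of positive terms among $\xi_1,\dots,\xi_K$, conditioned on $\xi_1+\dots+\xi_K\equiv dn \pmod 2$.
\end{Theorem}

Each $\xi_i$ is odd with probability $1/2$, so the conditioning event has probability $1/2$. Hence the saturation probability tends to
\begin{equation}\label{satprob}
2\,\E\Big[\Big(\frac{1-\rho}{2}\Big)^{K}\Big]\quad(dn\text{ even}),\qquad
(1-\rho^2)\,\E\Big[K\Big(\frac{1-\rho}{2}\Big)^{K-1}\Big]\quad(dn\text{ odd}).
\end{equation}
The law of $K$ is an explicit series in $\rho$ \cite{Tav}. For $d\sim\log n$ and $dn$ even, the limit is about $0.55$.

\begin{Theorem}[\textbf{The final degrees above the threshold}]\label{t3}
Suppose that $d/\log n\to\infty$ and $n-d\to\infty$. Put
\[
\ell=\log\frac{n(n-d)}{d},\qquad \mu_*=\sqrt{\frac{d(n-d)}{n\ell}},\qquad \nu_*=\sqrt{\frac{dn}{(n-d)\ell}} .
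\]
Then, in probability and for every fixed $z\ge0$,
\[
\frac{\#\{v:x_v(\infty)>z\mu_*\}}{\nu_*}\to e^{-z},\qquad \frac{D(\infty)}{d/\ell}\to1 .
\]
In particular the unsaturated vertices form a clique of size $(1+o(1))\nu_*$.
\end{Theorem}

\begin{Theorem}[\textbf{The final degrees of nearly complete graphs}]\label{t4}
Suppose that $\bar d=n-1-d\ge1$ is fixed. Put $\varphi(y)=\P(\Poi(y)\ge\bar d)$, and let $\lambda>0$ solve $\lambda=\int_\lambda^\infty(1/\varphi(y)-1)\,dy$. Then the empirical law of the final deficiencies converges in probability to the law of $(\Poi(\lambda)-\bar d)_+$.
\end{Theorem}

Every sequence satisfying Conditions \ref{c1} has a subsequence along which either $d=o(\log n)$ or one of Theorems \ref{t2}--\ref{t4} applies. Theorem \ref{t2} and the case $d=o(\log n)$ are proved in Section \ref{s4}. The other statements are proved in Section \ref{s5}.

\medskip\noindent\textbf{Notation}: The letter $C$ denotes large constants that may change from line to line. An event holds \emph{whp} if its probability tends to $1$. We write $N$ for a generic Poisson process of rate $1$, and we omit integer parts where they do not matter.

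\subsection{Motivation and previous work}
The $d$-process is the simplest greedy way of trying to build a regular graph, and it has been studied since the 1980s; see \cite{MSW} for its history. Erd\H{o}s asked for the distribution of its final degree sequence. Ruci\'nski and Wormald \cite{RW92} proved the following result, in one of the first uses of the differential equation method.

\begin{Theorem}[\cite{RW92}]\label{rw}
For fixed $d$, the process saturates whp.
\end{Theorem}

The closest work to ours is their later paper \cite{RW23}. It couples the process with balls in bins and finds, for fixed $d$, the asymptotic probability of not saturating. Hofstad \cite{Hof} found the joint law of the times at which the last vertices of each degree disappear. Molloy, Surya and Warnke \cite{MSW} showed that for irregular degree bounds the final graph is far from uniform. Harangi and M\'arton \cite{HM} recently refuted Wormald's contiguity conjecture for every fixed $d\ge31$. All these papers keep the degrees bounded, and Hofstad points out that this assumption is common to the literature on the process. We know of no earlier result on Erd\H{o}s's question when $d\to\infty$. We use Theorem \ref{rw} only for bounded $d$ in Theorem \ref{t1}.

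Our starting point is the method of Safsafi \cite{Saf} for critical inhomogeneous random graphs. He realizes a dependent, size-biased order of the vertices through independent exponential clocks. He then proves concentration uniformly in clock time, and follows the tail of the exploration scale by scale. The embedding itself is classical \cite{AK}, and the coupling of \cite{RW23} is a discrete relative of it. We apply this plan to the order in which vertices saturate.

The main difficulty is that the final degrees are decided by very few vertices, at a stage when a constant fraction of their pairs are already edges. The ban on repeated edges therefore affects the answer to first order. We let it slow the clocks down, and we show in Section \ref{s3} that no clock loses much time until just before the end.

Three other ingredients have known ancestors. Thinning relations between coalescing and annihilating particles, as in Lemma \ref{geom}, appear in \cite{AS}. The preservation of uniformity in Lemma \ref{urn} is a standard device for greedy matchings \cite{DFP}. Theorem \ref{t4} follows the local limit method for greedy algorithms \cite{KMMS}.

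Theorem \ref{t3} gives first-order asymptotics only. The behaviour of $K_t$ for small $t$ suggests that the number of unsaturated vertices has Gaussian fluctuations of variance $\nu_*/3$, at least for polylogarithmic $d$. We do not prove this.

\section{Bounding the clocks and the active graph}\label{s2}

\subsection{First estimates and the mean}
\begin{Conditions}\label{c2}
We have $d\le(\log n)^{20}$.
\end{Conditions}
For $s\ge d$ let $I(s)=s-d-d\log(s/d)$. The inequalities $\rho(1-\rho)\le\rho\log(1/\rho)\le(1-\rho^2)/2$ give
\begin{equation}\label{Ibounds}
\tfrac12\,s(1-d/s)^2\le I(s)\le s(1-d/s)^2 .
\end{equation}
Define $s_n>d$ by $I(s_n)=\log n$, and put $\rho_n=d/s_n$ and $\mu_n=1/(1-\rho_n)$. By \eqref{Ibounds}, $s_n\le C(d+\log n)$ and $\mu_n^2\le s_n/\log n$.

If $d/\log n\to c\in(0,\infty)$, then $\rho_n$ tends to the number $\rho$ of Theorem \ref{t2}. If $d/\log n\to0$, then $\rho_n\to0$. If $d/\log n\to\infty$ under Conditions \ref{c2}, then $\mu_n\sim\sqrt{d/(2\log n)}\sim\mu_*\sim\nu_*$.

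For integers $0\le y<d$ put
\[
f_s(y)=n\,\P(N(s)<d-y),\qquad m(s)=f_s(0),\qquad h_s(y)=\frac{\P(N(s)=d-y-1)}{\P(N(s)\le d-y-1)} .
\]
Then $f_s(y+1)=(1-h_s(y))f_s(y)$ and $\partial_s\log f_s(y)=-h_s(y)$. The function $f_s(y)$ is log-concave in each variable.

\begin{Lemma}\label{poisson}
Suppose that Conditions \ref{c2} hold. Uniformly over $s$ with $1\le m(s)\le(\log n)^{40}$, and for $n$ large:
\begin{enumerate}[(i)]
\item $h_s(y)\ge 1-d/s=(1+o(1))/\mu_n$ for all $y$;
\item $h_s(y)=(1+o(1))/\mu_n$ uniformly in $y\le\mu_n(\log\log n)^2$;
\item $m(r)\ge m(s)e^{(s-r)/(3\mu_n)}$ for $d\le r\le s$, and $m(r)\ge n/3$ for $r\le d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $m(d)\ge n/3$, so $s>d$. Chernoff's bound and Stirling's formula give
\[
\frac{\sqrt d}{3s}\,e^{-I(s)}\le\P(N(s)<d)\le e^{-I(s)} .
\]
Hence $s\le s_n$ and $I(s)\sim\log n$. Since $I$ is convex and $I(d)=0$, it follows that $s-d\sim s_n-d$. Thus $1-d/s\sim1/\mu_n$. Next,
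\[
\frac1{h_s(y)}=\sum_{i\ge0}\ \prod_{j=1}^{i}\frac{(d-y-j)_+}{s}\le\frac1{1-d/s},
\]
which proves (i).

Let $Y=\mu_n(\log\log n)^2$, so that $Y/s=o(1/\mu_n)$. For $y\le Y$, the sum above is at least $\sum_{i\le Y}((d-2Y)_+/s)^i=(1+o(1))\mu_n$. This proves (ii).

For (iii), log-concavity gives
\[
\log\frac{m(r)}{m(s)}\ge\frac{s-r}{s-d}\,\log\frac{m(d)}{m(s)} .
\]
The last logarithm is $(1+o(1))I(s)$, and $I(s)\ge(s-d)(1-d/s)/2$ by \eqref{Ibounds}.
\end{proof}

\subsection{A domination inequality}\label{outer}
Fix $L<n$ and a set $A$ with $|A|\in\{L-1,L\}$. In the \emph{outer process} of $A$, only the pairs not contained in $A$ are tried, and the vertices of $A$ have no degree bound. Let $T^A$ be the time at which the last vertex outside $A$ saturates in this process, and let $Y_v$ be the degree of $v\in A$ at that time. Let $O_A$ be the event that $T^A<\infty$ and that more than $L-|A|$ vertices outside $A$ are active just before $T^A$. Let $H^A$ be the graph of the pairs in $A$ with label at most $T^A$.

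Until a vertex of $A$ saturates, the $d$-process accepts every tried pair in $A$ and agrees with the outer process on the other pairs. Therefore
\begin{equation}\label{decomp}
\{T_L<\infty,\ \cA(T_L)=A\}=O_A\cap\{Y_v+\deg_{H^A}(v)<d\ \text{ for all }v\in A\}.
\end{equation}
On this event $T_L=T^A$, $H(T_L)=H^A$ and $x_v(T_L)=d-Y_v-\deg_{H^A}(v)$.

\begin{Lemma}\label{dom}
Condition on $T_L<\infty$ and on $\cA(T_L)=A$. The labels $(E_e)_{e\subset A}$ can be coupled with i.i.d.\ rate $1$ exponential variables $(E'_e)_{e\subset A}$ so that $E'_e\le E_e$, with equality whenever $E'_e>T_L$.
\end{Lemma}

\begin{proof}
Condition also on the labels of the outer process. By \eqref{decomp}, $H^A$ is then a binomial random graph of parameter $1-e^{-T_L}$, conditioned on a decreasing event. By Harris's inequality \cite{Har} and Strassen's theorem \cite{Str}, it can be coupled as a subgraph of an unconditioned copy $H'$.

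Given $H^A$, the labels in $A$ are independent. They are conditioned to be at most $T_L$ on $H^A$ and larger than $T_L$ elsewhere. For $e\in H'\setminus H^A$, let $E'_e$ be a new exponential variable conditioned to be at most $T_L$. For all other pairs let $E'_e=E_e$.
\end{proof}

\begin{Lemma}\label{degree}
With probability at least $1-Ce^{-\sqrt L/C}$, at every time $t$ with $u(t)\ge L/8$, every active vertex satisfies
\[
(1+b_v)/u\le12\,t+6\,u^{-1/2}.
\]
\end{Lemma}

\begin{proof}
Consider i.i.d.\ labels on a set of $M$ vertices. Apply Chernoff's bound at the times $2^jM^{-1/2}$, $j\ge0$. Outside an event of probability $CMe^{-\sqrt M}$, for all $t$ each vertex lies in at most $6tM+3\sqrt M$ pairs of label at most $t$.

By Lemma \ref{dom}, the same holds for the true labels in $\cA(T_{2^{i+1}})$. If $2^{i+1}\ge n$ this is the whole vertex set and no coupling is needed. While $2^i<u\le2^{i+1}$, this set contains all active vertices and has size $M\le2u$. We finish by summing the failure probabilities over $i$ with $2^{i+1}\ge L/8$.
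\end{proof}

\section{Bounds on the clock process}\label{s3}
The \emph{lag} of an active vertex at clock time $s$ is $s-\tau_v(s)$. If all lags were zero, \eqref{defclock} would make the deficiencies independent. The next result says that this is nearly true at time $T_L$.

\begin{Proposition}\label{clock}
Suppose that Conditions \ref{c2} hold. Let $C_0$ be a large constant, let $n$ be large, and let $C_0\mu_n^2\le L\le(\log n)^{35}$. There are deterministic $s'\le s''$, with $m(s')$ and $m(s'')$ both equal to $(1+O(L^{-1/4}))L$, such that the following hold with probability at least $1-CL^{-1/2}$:
\begin{enumerate}[(i)]
\item At each clock time $r\le s''$ we have $u\ge m(r)/4$, and all lags are at most $C\mu_nL^{-1/2}$.
\item The time $T_L$ is reached by clock time $s''$, and $T_L\le C\mu_n/L$.
\item Up to time $T_L$, every active vertex satisfies $1+b_v\le CL^{-1/2}u$.
\item $(d-N_v(s''))_+\le x_v(T_L)\le(d-N_v(s'))_+$ for every $v$.
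\end{enumerate}
\end{Proposition}

\begin{proof}
Put $\eta=L^{-1/4}$ and define $s''$ by $m(s'')=(1-\eta)L$. Let $J(r)=\#\{v:N_v(r)<d\}$, which is binomial with mean $m(r)$. Since $\tau_v(r)\le r$, we have $u\ge J(r)$ at clock time $r$.

\emph{The number of active vertices.} Apply Chernoff's bound at the times where $m(r)=2^jm(s'')$, $j\ge0$, and use monotonicity in between. With probability at least $1-Ce^{-L/C}$, we get $u\ge m(r)/4\ge L/8$ for all $r\le s''$. Lemma \ref{poisson}(iii) then gives
\begin{equation}\label{integrals}
\int_0^{s''}\frac{dr}{u}\le\frac{C\mu_n}{L},\qquad
\int_0^{s''}\frac{s''-r}{u}\,dr\le\frac{C\mu_n^2}{L},\qquad
\int_0^{s''}\frac{dr}{\sqrt u}\le\frac{C\mu_n}{\sqrt L}.
\end{equation}
Here the range $r\le d$ contributes only $n^{-1/2+o(1)}$. By \eqref{realtime}, $t(s'')\le C\mu_n/L$. Lemma \ref{degree} now gives the bound in (iii) up to clock time $s''$. In particular $a_v\ge u/2$ for all active $v$ during this period.

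\emph{The lags.} Write the lag of $v$ as $Q_v+P_v$, where $Q_v$ is the time lost while no vertex is marked and $P_v$ is the rest. While no vertex is marked, $Q_v$ grows at rate $(1+b_v)/u$. By Lemma \ref{degree}, \eqref{realtime} and \eqref{integrals},
\[
Q_v\le\int_0^{s''}\big(12\,t(r)+6u^{-1/2}\big)\,dr\le\frac{C\mu_n^2}{L}+\frac{C\mu_n}{\sqrt L}\le\frac{C\mu_n}{\sqrt L}.
\]

The quantity $P_v$ grows only when the marked vertex $w$ is $v$ or an active neighbour of $v$. Each such $w$ is marked at rate $a_w/u$ and stays marked for an exponential time of rate $a_w$. We count this time in full at the moment of marking.

Consider the phase $2^i<u\le2^{i+1}$, stopped if some $a_w$ falls below $u/2$, and put $\gamma=2^{i-2}$. Then $\gamma\le a_w/2$, so the exponential time $X$ satisfies $\E e^{\gamma X}-1\le2\gamma/a_w$. Hence $\exp(\gamma(P_v-2Q_v))$ is a supermartingale during the phase. The probability that $P_v-2Q_v$ ever gains $2^{-i/2}$ in the phase is therefore at most $\exp(-2^{i/2-2})$.

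At most $2^{i+1}$ vertices are active when the phase starts. Sum over these vertices and over $i$ with $2^{i+1}\ge L/8$. Outside an event of probability $Ce^{-\sqrt L/C}$, we obtain $P_v\le2Q_v+CL^{-1/2}$ for all active $v$. So all lags are at most $\Delta=C\mu_nL^{-1/2}$, which completes (i).

\emph{The position of $T_L$.} Define $s_1$ by $m(s_1)=(1+\eta)L$ and put $s'=s_1-\Delta$. Lemma \ref{poisson}(ii) and log-concavity give $m(s')=(1+O(\eta))L$ and $m(s''-\Delta)\le(1-\eta/2)L$. By Chebyshev's inequality, with probability at least $1-CL^{-1/2}$ we have $J(s_1)>L$ and $J(s''-\Delta)\le L-1$.

At clock time $s''$, every active vertex except possibly the marked one is counted by $J(s''-\Delta)$. Thus $T_L$ is reached between the clock times $s_1$ and $s''$, which gives (ii) and (iii). At that moment no vertex is marked, all own times are at most $s''$, and those of active vertices are at least $s'$. So (iv) follows from \eqref{defclock}.
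\end{proof}

\section{The structure of the final graph for logarithmic degrees}\label{s4}
In this section $d\to\infty$, $d/\log n\to c\in[0,\infty)$, and the parity of $dn$ is fixed. Thus $\rho_n\to\rho\in[0,1)$, and we put $q=1-\rho$.

By Lemma \ref{poisson}, at the two times of Proposition \ref{clock} the sum $\sum_v(d-N_v(s))_+$ has mean $(1+o(1))m(s)/q$ and variance at most $Cm(s)$. Part (iv) of the proposition gives
\begin{equation}\label{ratio}
\lim_{L\to\infty}\limsup_{n\to\infty}\P\big(T_L=\infty\ \text{ or }\ |D(T_L)/L-1/q|>L^{-1/5}\big)=0 .
\end{equation}

\subsection{The geometric model}
In the \emph{geometric model} there are $M$ vertices. Their degree bounds are i.i.d., equal to $j\ge1$ with probability $q\rho^{j-1}$. The process starts from the empty graph and tries the pairs in the order of i.i.d.\ uniform labels in $[0,1]$.

\begin{Lemma}\label{geom}
In the geometric model, the probability that some edge is added after time $1-\varepsilon$ tends to $0$ with $\varepsilon$, uniformly in $M$. If $\rho=0$, the final total deficiency is at most $1$. If $\rho>0$ and $M\to\infty$, the multiset of positive final deficiencies converges in law to the positive terms among $\xi_1,\dots,\xi_K$.
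\end{Lemma}

\begin{proof}
By the lack of memory, each new edge saturates each of its vertices independently with probability $q$. The remaining deficiencies stay i.i.d.\ geometric. We may therefore attach two independent Bernoulli$(q)$ variables to each pair in advance. Call the pair \emph{effective} if at least one of them equals $1$. Only effective pairs change the active set.

A given pair is not both effective and tried by time $t$ with probability $e^{-\kappa(t)}$, where $\kappa(t)=-\log(1-(1-\rho^2)t)$. So the number of active vertices at time $t$ is $X_{\kappa(t)}$, where the Markov chain $X$ starts from $M$ and leaves $j$ at rate $\binom j2$. It jumps to $j-2$ with probability
\[
\theta=\frac{q^2}{1-\rho^2}=\frac{1-\rho}{1+\rho},
\]
and to $j-1$ otherwise. The expected time for $X$ to reach $\{0,\dots,j\}$ is at most $2/j$, whatever $M$ is.

If $\rho=0$, then $\kappa(1-\varepsilon)=\log(1/\varepsilon)$ and all deficiencies are at most $1$, so both claims follow. Let $\rho>0$. The number of active vertices at time $1-\varepsilon$ is tight, uniformly in $M$ and $\varepsilon\le1/2$. Given the active set, each pair in it is untried with probability at most $\varepsilon/\rho^2$. This proves the first claim.

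The generator of $X$ sends $j\mapsto z^j$ to $\frac12(1-z)(\theta+z)\,\partial_z^2z^j$. Let $W$ be the Wright--Fisher diffusion on $[0,1]$, with generator $\frac12w(1-w)\partial_w^2$, started from $w=(\theta+z)/(1+\theta)$, where $z\in[0,1]$. Then
\[
\E\big[z^{X_t}\big]=\E\big[((1+\theta)W_t-\theta)^M\big],
\]
because both sides solve the same triangular system of linear differential equations indexed by $M$. Since $\theta<1$, the right side tends to $\P(W_t=1)$ as $M\to\infty$. The same identity with $\theta=0$ shows that $\P(W_t=1)=\E[w^{K_t}]$.

Finally $w=\frac{1-\rho}{2}+\frac{1+\rho}{2}z$ and $\kappa(1)=2\log(1/\rho)$. So the final number of active vertices converges in law to $\Bin(K,(1+\rho)/2)$. Their deficiencies are i.i.d.\ geometric, which is the stated law.
\end{proof}

\subsection{Uniformity of the last states}
A \emph{state} is the pair $(H,x)$ formed by the active graph and the positive deficiencies, with the active vertices relabelled $1,\dots,u$ in increasing order. Its \emph{type} is $(u,D,e)$, where $e$ is the number of edges of $H$. A random state is \emph{uniform} if it is uniformly distributed given its type. In that case, given the type, $H$ is a uniform graph with $e$ edges and $x$ is an independent uniform composition of $D$ into $u$ positive parts.

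\begin{Lemma}\label{exclusive}
Fix $L$. Whp, if $T_L<\infty$, then for any two vertices of $\cA(T_L)$ at least $d/2$ saturated vertices are adjacent in $G(T_L)$ to exactly one of them.
\end{Lemma}

\begin{proof}
Call an edge \emph{early} if $u>n^{0.09}$ just before it is added, and \emph{late} otherwise. Fix $v$ and $v'$. When one of them receives an early edge, its partner is uniform among at least $u-d-1$ vertices. So this edge creates a common neighbour with probability at most $2dn^{-0.09}$. There are at most $2d$ such edges. The probability that they create $30$ common neighbours is at most $n^{-2.7+o(1)}$, so whp this happens for no pair $v,v'$.

Apply Proposition \ref{clock} with a large constant $L'\ge L$. Log-concavity gives $m(0.9s'')\ge n^{0.1}$. By parts (i) and (ii), the late edges of $v$ up to time $T_{L'}$ come from points of $N_v$ in $(0.85s'',s'']$. By part (iv), every $v\in\cA(T_{L'})$ has $N_v(s')<d$.

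Given $N_v(s')=j<d$, the number of points in $(0.85s'',s'']$ is dominated by $\Bin(j,0.15)$ plus a Poisson variable of bounded mean. It exceeds $d/5$ with probability $o(1)$. Since $m(s')\le2L'$, the expected number of vertices with $N_v(s')<d$ and more than $d/5$ such points is $o(1)$.

So two vertices of $\cA(T_L)$ have at most $2d/5+30+L'$ common neighbours. Each has at least $d-D(T_{L'})-L$ saturated neighbours. By \eqref{ratio}, the conclusion fails with a probability whose upper limit tends to $0$ as $L'\to\infty$.
\end{proof}

\begin{Lemma}\label{uniform}
Fix $L$. On $\{T_L<\infty\}$, the state at time $T_L$ is within total variation distance $o(1)$ of a uniform state.
\end{Lemma}

\begin{proof}
By \eqref{ratio} and the monotonicity of $D$, the type is tight. So it suffices to show that two fixed states of the same type have probabilities differing by $o(1)$.

Any two such states are connected by moves of two kinds:
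\begin{itemize}
\item move one unit of deficiency from $v$ to $v'$, where $x_v\ge2$;
\item replace an edge $wv$ of $H$ by a non-edge $wv'$, keeping $x$.
\end{itemize}
The second kind connects all graphs with $e$ edges because the line graph of a complete graph is connected. Put $y_v=d-x_v-\deg_H(v)$. Each move adds $1$ to $y_v$ and subtracts $1$ from $y_{v'}$. We only need to compare two states related by one move.

Let $A=\{1,\dots,u\}$ and $p=1-e^{-T^A}$. By \eqref{decomp} and symmetry, the state $(H,x)$ has probability
\begin{equation}\label{stateprob}
\binom nu\,\E\Big[\one_{O_A}\,\one\{Y=y\}\,p^{e}(1-p)^{\binom u2-e}\Big].
\end{equation}
For each $w\notin A$, condition on the unordered pair $\{E_{wv},E_{wv'}\}$. Condition also on all other labels of the outer process. This determines $O_A$, $p$, the sum $Y_v+Y_{v'}$ and the other coordinates of $Y$. It also determines the number $R$ of vertices outside $A$ adjacent to exactly one of $v,v'$.

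The difference $Y_v-Y_{v'}$ is now a sum of $R$ independent uniform signs. The number $a=y_v-y_{v'}$ is bounded, and the move changes it to $a+2$. This multiplies the conditional probability by $(R-a)/(R+a+2)$, which is $1+o(1)$ when $R\ge d/2$. By Lemma \ref{exclusive}, the event $\{R<d/2\}$ contributes $o(1)$ to \eqref{stateprob} for both states.
\end{proof}

\begin{Lemma}\label{urn}
Start the process from a uniform state. After each step, the state is uniform given the types seen so far. As long as the process runs and $D>2$, the number $u-1$ evolves as the number of red balls in an urn of $D-1$ balls from which two are drawn at each step.
\end{Lemma}

\begin{proof}
Given the type, the chosen pair $vw$ and the graph $H$ are independent of $x$. Counting compositions gives
\[
\P(x_v=1)=\P(x_w=1)=\frac{u-1}{D-1},\qquad \P(x_v=x_w=1)=\frac{(u-1)(u-2)}{(D-1)(D-2)} .
\]
These are the urn probabilities. Given $H$, the pair $vw$, and which of $v,w$ saturate, the new deficiencies form a uniform composition.

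The graph $H+vw$ is a uniform graph with $e+1$ edges, one of which is distinguished uniformly. Delete those of $v,w$ that saturate. The number of ways to obtain a given graph on the remaining vertices depends only on its number of edges. So the new graph is uniform given that number.
\end{proof}

\subsection{The law of the final deficiencies}
\begin{Proposition}\label{smallprop}
If $c>0$, the conclusion of Theorem \ref{t2} holds. If $c=0$, the process saturates whp.
\end{Proposition}

\begin{proof}
We let $n\to\infty$, then $L\to\infty$, then $k_0\to\infty$, and $o(1)$ refers to these limits. Let $\mathcal K$ be the set of integers in $[k_0,2k_0]$ with the parity of $dn$. Choose $k$ uniformly in $\mathcal K$, independently of the process. We look at the state when $D=k$.

Apply \eqref{ratio} and Proposition \ref{clock}(iii) with $\lfloor qk_0/2\rfloor$ in place of $L$. With probability $1-o(1)$ the value $D=k$ is reached, and at that moment
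\begin{equation}\label{fewedges}
e\le Ck_0^{-1/2}\binom u2 .
\end{equation}

By Lemma \ref{uniform}, we may assume that the state at time $T_L$ is uniform. By \eqref{ratio}, the proportion of red balls in the urn of Lemma \ref{urn} is then $q+o(1)$ in probability. When $D=k$, the number $u-1$ is hypergeometric, and so within total variation distance $o(1)$ of $\Bin(k-1,q)$.

There are $\binom{k-1}{u-1}$ compositions of $k$ into $u$ parts. Hence, up to a total variation error $o(1)$, the pair $(u,x)$ has law
\begin{equation}\label{flat}
\frac{1}{q|\mathcal K|}\ \one\Big\{\sum_vx_v\in\mathcal K\Big\}\prod_{v=1}^uq\rho^{x_v-1}.
\end{equation}
If $\rho=0$, this means that $u=k$ and all $x_v$ equal $1$.

Suppose that $\rho>0$. Under \eqref{flat}, $u/q$ lies in $[k_0+k_0^{2/3},\,2k_0-k_0^{2/3}]$ with probability $1-o(1)$. For such $u$, a sum of $u$ geometric variables lies in $[k_0,2k_0]$ with probability $1-o(1)$. It has a given parity with probability $(1\pm\theta^u)/2$. So, given $u$, the vector $x$ is within $o(1)$ of an i.i.d.\ geometric vector conditioned only on the parity of its sum.

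The process continues by trying the non-edges of $H$ in uniform order. Given $(u,x,e)$, the graph $H$ is uniform. This list of pairs therefore has the law of a uniform ordering of all $\binom u2$ pairs, independent of $(x,e)$, with its last $e$ entries removed. Generate the ordering by uniform labels. By \eqref{fewedges}, with probability $1-o(1)$ all removed pairs have labels $1-o(1)$. By the first claim of Lemma \ref{geom}, their removal changes the outcome with probability $o(1)$. The parity conditioning costs only a bounded factor in this estimate.

The final deficiencies are thus within $o(1)$ of those of the geometric model on a large number of vertices, conditioned on the parity of the total deficiency. This parity is conserved, so Lemma \ref{geom} finishes the proof.
\end{proof}

\section{The structure of the final graph for large degrees}\label{s5}

\subsection{Preliminaries}
Above the threshold, all active vertices lose deficiency at nearly the same speed. The vertices that never saturate are then essentially those with the largest deficiency at a suitable earlier time $t_0$. The following conditions list what we need at that time.

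\begin{Conditions}\label{c3}
There are deterministic $\Lambda\to\infty$, $\beta\in(0,1]$, $\mu\ge\Lambda^9$, and $y_*\le C\mu\Lambda$ with $y_*/\mu\to\infty$. Put $\nu=\mu/\beta$ and $k=\lceil\nu\Lambda^{-2}\rceil$. There are a stopping time $t_0$ and a set $V\supset\cA(t_0)$, known at time $t_0$, with $|V|\le ke^{\Lambda}$. With $F(y)=\#\{v\in V:x_v(t_0)>y\}$, the following hold.
\begin{enumerate}[(a)]
\item $e^{-t_0}/\beta\to1$ in probability.
\item Whp, for all $t\ge t_0$ and all $B\subset A\subset V$ with $|B|\le k\le|A|$,
\[
\Big|\sum_{v\in B}\#\{w\in A\setminus\{v\}:E_{vw}>t\}-e^{-t}|A||B|\Big|\le C\beta\Lambda^{-3}k|A| .
\]
\item In probability, $F(y_*+z\mu)/\nu\to e^{-z}$ for each $z\in\mathbb R$, and $\int_{y_*}^\infty F(y)\,dy/(\mu\nu)\to1$.
\item Whp, $F(y_*-j\mu)\ge\nu e^{j/C}/C$ for all integers $0\le j\le y_*/\mu$.
\end{enumerate}
\end{Conditions}

The next three lemmas will be used to check them. In the first two, the parameters are as in Conditions \ref{c3}.

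\begin{Lemma}\label{mixing}
For i.i.d.\ labels on a set $V$ with $|V|\le ke^\Lambda$, whp the inequality in (b) holds for all $A$, $B$ and all $t$ with $e^{-t}\le\beta$.
\end{Lemma}

\begin{proof}
There are at most $e^{2a\Lambda}$ choices of $(A,B)$ with $|A|=a\ge k$. For each choice, the sum in (b) has independent terms bounded by $2$, mean $e^{-t}(a-1)|B|$, and variance at most $4\beta ka$. Since $\beta k\ge\Lambda^7$, Bernstein's inequality bounds the probability of a deviation $7\beta\Lambda^{-3}ka$ by $2e^{-4a\Lambda}$. Take a union bound over $A$, $B$ and a grid of values of $e^{-t}$ with mesh $\beta\Lambda^{-3}$. Other values of $t$ follow by monotonicity.
\end{proof}

\begin{Lemma}\label{profile}
Let $X_v$ be integer random variables, $F(y)=\#\{v:X_v>y\}$ and $f=\E F$. Suppose that $f$ is log-concave on the integers, that $f(0)\ge\nu e^{y_*/(C\mu)}$, and that for each fixed $z$,
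\[
f(y_*+z\mu)\sim\nu e^{-z},\qquad \operatorname{Var}F(y)\le f(y)+C_zf(y)^2/\mu^2\quad(0\le y\le y_*+z\mu).
\]
Then $F$ satisfies (c) and (d).
\end{Lemma}

\begin{proof}
Chebyshev's inequality gives the first part of (c). Log-concavity gives $f(y_*+j\mu)\le C\nu e^{-j/2}$ for $j\ge1$. So the integral of $F$ beyond $y_*+j\mu$ has mean at most $C\mu\nu e^{-j/2}$, and the second part of (c) follows.

Log-concavity on $[0,y_*]$ gives $f(y_*-j\mu)\ge\nu e^{j/C}/C$. The probability that $F<f/2$ at one of these points is at most $C/\nu+C\Lambda/\mu^2=o(1)$. This gives (d).
\end{proof}

\begin{Lemma}\label{start}
Let $g_v(t)$ be the number of pairs containing $v$ that have been tried by time $t$. Then
\[
\sum_v\big|x_v(t)-(d-g_v(t))_+\big|\le2\sum_v(g_v(t)-d)_+ .
\]
\end{Lemma}

\begin{proof}
We have $x_v\ge(d-g_v)_+$, and $\sum_v(x_v-d+g_v)$ is twice the number of rejected pairs. Each rejected pair has a vertex at which at least $d$ pairs were tried before it. So at most $\sum_v(g_v-d)_+$ pairs are rejected.
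\end{proof}

\subsection{The end of the process}
\begin{Proposition}\label{endgame}
Suppose that Conditions \ref{c3} hold. Then, in probability, $D(\infty)/(\mu\nu)\to1$ and $\#\{v:x_v(\infty)>z\mu\}/\nu\to e^{-z}$ for each $z\ge0$.
\end{Proposition}

\begin{proof}
All estimates below hold in probability. Put $S(t)=\int_{t_0}^te^{-r}u(r)\,dr$. Let $t_1$ be the first time at which $t=t_0+\log\Lambda$, or $S(t)=y_*+\mu$, or $u(t)<k$.

\emph{Almost all active vertices lose $S(t)$ units of deficiency.} The degree of an active vertex increases at rate $a_v$. Let
\[
\delta_v=\int_{t_0}^{t_1}\one\{v\in\cA(t)\}\,\big|a_v(t)-e^{-t}u(t)\big|\,dt .
\]
Take a set $B\subset V$ of size $k$. At each time, split $B\cap\cA(t)$ according to the sign of $a_v-e^{-t}u$, and apply (b) to both parts with $A=\cA(t)$. Since $e^{-t}\ge\beta/(2\Lambda)$ on $[t_0,t_1]$,
\[
\sum_{v\in B}\delta_v\le C\beta\Lambda^{-3}k\int_{t_0}^{t_1}u\,dt\le C\Lambda^{-2}k\,S(t_1)\le Ck\mu/\Lambda .
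\]
So fewer than $k$ vertices have $\delta_v>C\mu/\Lambda$.

Freedman's inequality \cite{Fre} bounds the probability that a counting process deviates by $y$ from its compensator, while the compensator is at most $J$, by $2\exp(-y^2/(2J+2y))$. Apply it to the degree gained by $v$ after $t_0$, with $y=\mu/\Lambda$ and $J=2(y_*+\mu)$. The bound is $2e^{-\mu/(C\Lambda^3)}=o(e^{-\Lambda})$. Hence whp at most $k$ vertices of $V$ have such a deviation.

Call the at most $2k$ vertices excluded so far \emph{exceptional}, and put $\zeta=C\mu/\Lambda$. Every other vertex gains $S(t)\pm\zeta$ edges by time $t\le t_1$, up to and including the moment it saturates. Therefore, for $t_0\le t\le t_1$,
\begin{gather}
\big|x_v(t)-(x_v(t_0)-S(t))_+\big|\le\zeta\quad\text{for non-exceptional }v,\label{common}\\
F(S(t)+\zeta)-2k\le u(t)\le F(S(t)-\zeta)+2k .\label{usand}
\end{gather}
By (c) and \eqref{usand}, $u(t_1)\ge\nu/4>k$.

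\emph{The value of $S(t_1)$.} By the definition of $S$,
\[
e^{-t_0}-e^{-t}=\int_{t_0}^t\frac{dS}{u}.
\]
By (d) and \eqref{usand}, the range $S\le y_*-j\mu$ contributes at most $C\beta e^{-j/C}$ to the integral. By (c), when $S=y_*+z\mu$ with $z$ bounded we have $u=(1+o(1))\nu e^{-z}$. So the integral up to that point is $\beta(e^z+o(1))$.

The left side is at most $(1+o(1))\beta$, so $S$ does not reach $y_*+\mu$. Hence $t_1=t_0+\log\Lambda$. The left side at $t_1$ is then $(1+o(1))\beta$, which forces $S(t_1)=y_*+o(\mu)$ and $u(t_1)=(1+o(1))\nu$.

\emph{The final deficiencies.} Split $\cA(t_1)$ into blocks of size at most $k$ and apply (b). The number of available pairs at time $t_1$ is at most $C\beta\nu^2/\Lambda=o(\mu\nu)$. This bounds the number of edges added later.

By (c) and $ky_*=o(\mu\nu)$, the exceptional vertices have total deficiency $o(\mu\nu)$ already at time $t_0$. Among the other vertices, only $O(\nu)$ have $x_v(t_1)>0$ or $x_v(t_0)>y_*$. Using \eqref{common} for these, we get
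\[
\sum_v\big|x_v(\infty)-(x_v(t_0)-y_*)_+\big|=o(\mu\nu).
\]
With (c), this gives the claim for $D(\infty)$ and for every $z>0$. The case $z=0$ follows by letting $z\downarrow0$ and using $u(\infty)\le u(t_1)$.
\end{proof}

\subsection{The final degrees above the threshold}
\begin{proof}[Proof of Theorem \ref{t3}]
Since $\mu_*\nu_*=d/\ell$, it suffices to check Conditions \ref{c3} with $\mu\sim\mu_*$ and $\nu\sim\nu_*$. Passing to subsequences, we treat two cases.

\emph{Case 1: $d\le(\log n)^{20}$.} Take $\mu=\nu=\mu_n$, $\beta=1$, $\Lambda=3\log\mu$, $L=\lfloor\mu^3\rfloor$, $t_0=T_L$ and $V=\cA(T_L)$. Proposition \ref{clock} gives $t_0\le C\mu^{-2}$ whp, which proves (a).

Lemma \ref{mixing} applies to the labels $E'$ of Lemma \ref{dom}. For $t\ge t_0$, the events $\{E_e>t\}$ and $\{E'_e>t\}$ differ only if $E'_e\le t_0$. By Lemma \ref{mixing} at time $t_0$, such pairs contribute at most $(t_0+C\Lambda^{-3})k|A|$ to the sum in (b). This proves (b).

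Let $y_*$ be the least integer with $f_{s''}(y_*)\le\nu$. Lemma \ref{poisson}(ii) gives $y_*\sim2\mu\log\mu$ and $s''-s'=o(\mu)$. It also gives
\[
f_{s'}(y_*+z\mu)\sim f_{s''}(y_*+z\mu)\sim\nu e^{-z}.
\]
So Lemma \ref{profile} applies to each of the two i.i.d.\ families $(d-N_v(s'))_v$ and $(d-N_v(s''))_v$. By Proposition \ref{clock}(iv), whp $F$ lies between their counting functions on $[0,\infty)$. This proves (c) and (d).

\emph{Case 2: $d>(\log n)^{20}$.} Put $\sigma^2=d(n-d)/n$, $\Lambda=\ell$ and $\mu=\mu_*=\sigma/\sqrt\ell$. If $d\le n/2$, then $\sigma^2\ge d/2$ and $\ell\le2\log n$. If $d>n/2$, then $\sigma^2\ge(n-d)/2$ and $\ell\le\log(2(n-d))$. In both cases $\ell\to\infty$ and $\mu\ge\Lambda^9$ for large $n$.

Let $V$ be the whole vertex set. Define $p$, $\beta$ and $t_0$ by
\[
(n-1)p=d-3\sigma\sqrt\ell,\qquad \beta=e^{-t_0}=1-p .
\]
Then $\beta\sim(n-d)/n$, $\nu\sim\nu_*$ and $n/\nu\sim\sqrt\ell\,e^{\ell/2}$. In particular $n\le ke^\Lambda$. So (a) holds, and (b) follows from Lemma \ref{mixing}.

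The variable $g_v=g_v(t_0)$ is $\Bin(n-1,p)$, with variance $\sigma_0^2\sim\sigma^2$. Bernstein's inequality gives $\P(g_v>d)\le e^{-4\ell}$. By Cauchy--Schwarz and $\sigma\le e^{\ell/2}$,
\[
\E\sum_v(g_v-d)_+\le n\sigma_0e^{-2\ell}=o(\nu).
\]
By Lemma \ref{start}, it therefore suffices to check (c) and (d) for $X_v=d-g_v$. We use Lemma \ref{profile}.

The mean $f(y)=n\P(g_v<d-y)$ is log-concave, and $f(0)\sim n$. For $w\to\infty$ with $w=o(\sigma_0^{1/3})$, the de Moivre--Laplace estimate \cite[Chapter 1]{Bol} states that
\[
\P\big(g_v\le(n-1)p-w\sigma_0\big)\sim\frac{e^{-w^2/2}}{w\sqrt{2\pi}} .
\]
Choose $w_*$ so that the right side equals $\nu/n$. Then $w_*\sim\sqrt\ell$. Put $y_*=3\sigma\sqrt\ell+w_*\sigma_0\sim4\mu\ell$. Since $w_*\mu/\sigma_0\to1$, we get $f(y_*+z\mu)\sim\nu e^{-z}$. We also have $f(0)\ge\nu e^{y_*/(9\mu)}$.

It remains to bound the variance. Conditioning on the label of $vv'$ shows that the covariance of $\one\{g_v\le j\}$ and $\one\{g_{v'}\le j\}$ is
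\[
p(1-p)\,\P(\Bin(n-2,p)=j)^2\le\P(g_v=j)\,\P(g_v=j+1).
\]
Log-concavity and the asymptotics of $f$ near $y_*$ give $f(y)/f(y+1)\le1+C/\mu$ for all $y\le y_*+z\mu$. In this range the covariance is thus at most $C\,\P(g_v\le j)^2/\mu^2$, as required.
\end{proof}

\subsection{Nearly complete graphs and the threshold}
\begin{proof}[Proof of Theorem \ref{t4}]
Run the process from two vectors of deficiencies, using the same list of pairs. Their $\ell^1$ distance never increases. Indeed, if a pair is accepted in only one run, the distance drops by $1$ at a vertex that is saturated in the other run, and rises by at most $1$ at the second vertex.

Fix a large $M$ and let $e^{-t_0}=M/n$. The pairs untried at time $t_0$ form a binomial random graph $\Gamma$ of parameter $M/n$. Their \emph{positions} $ne^{-E_e}$ are i.i.d.\ uniform on $(0,M)$, and they are tried in decreasing order of position. By Lemma \ref{start}, the expected $\ell^1$ distance between $x(t_0)$ and $((\deg_\Gamma(v)-\bar d)_+)_v$ is at most
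\[
2\bar d\,n\,\P\big(\Bin(n-1,M/n)<\bar d\big).
\]
So we may start from the latter vector, and let $M\to\infty$ after $n\to\infty$.

The expected number of paths of length $j$ from $v$ with increasing positions is at most $M^j/j!$. If there is no such path, the final deficiency of $v$ is determined by its neighbourhood of radius $j+1$. The graph $\Gamma$, with its positions, converges locally in probability to the $\Poi(M)$ Galton--Watson tree with i.i.d.\ uniform positions \cite[Chapter 2]{vdH}. It therefore suffices to compute the final deficiency of the root of this tree.

Let $\psi(r)$ be the probability that a vertex is active when the edge to its parent is tried, given that this edge has position $r$. This event depends only on the subtree of the vertex. It occurs exactly when at least $\bar d$ child edges either are still untried or were tried when the child was already saturated. The number of such edges is Poisson with mean
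\[
y(r)=r+\int_r^M(1-\psi(r'))\,dr' .
\]
Thus $\psi=\varphi(y)$, $y'=\varphi(y)$ and $y(M)=M$. Solving this equation gives
\[
y(0)=\int_{y(0)}^M\Big(\frac1{\varphi(y)}-1\Big)dy .
\]
By the same count, the root has final deficiency $(\Poi(y(0))-\bar d)_+$. The equation defining $\lambda$ has a unique positive solution, because its right side decreases from $\infty$ to $0$. Hence $y(0)\to\lambda$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Pass to a subsequence along which $d/\log n\to c\in[0,\infty]$, the parity of $dn$ is fixed, and each of $d$ and $n-d$ is constant or tends to infinity. If $c=0$, the saturation probability tends to $1$, by Theorem \ref{rw} or Proposition \ref{smallprop}. If $0<c<\infty$, it tends to the limit in \eqref{satprob}. This limit lies strictly between $0$ and $1$, because the law in Theorem \ref{t2} charges every total of the right parity. If $c=\infty$, the probability tends to $0$, by Theorem \ref{t3} or Theorem \ref{t4}. Both equivalences follow.
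\end{proof}

\end{document}
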